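\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\re}{\mathbb{R}}

\begin{document}
\title[Transcritical bifurcation for Yamabe-type equations]{A short proof of transcritical bifurcation for Yamabe-type equations on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each isoparametric function on the round sphere gives a sequence of branches of positive solutions of $-\Delta u+\lambda u=\lambda u^q$ which bifurcate from $u=1$. Bernab\'e Catal\'an and Petean determined which of these bifurcations are transcritical, using the work of Hylleraas and Gasper on products of Jacobi polynomials. We give a short proof of their theorem. The required positivity follows by induction from one identity, obtained by integration by parts, which lowers the degrees of the Jacobi polynomials and raises their parameters.
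\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold, $n\geq3$. For $\lambda>0$ and $q>1$, the {\it Yamabe-type} equation
\begin{equation}\label{Yamabe}
-\Delta_g u+\lambda u=\lambda u^q
\end{equation}
has the trivial solution $u=1$. When $g$ has constant scalar curvature $\frac{4(n-1)}{n-2}\lambda$ and $q=\frac{n+2}{n-2}$, its positive solutions give metrics of constant scalar curvature conformal to $g$. One way to find nontrivial solutions is to follow a branch $s\mapsto(u(s),\lambda(s))$ which leaves the trivial family at $s=0$. The bifurcation is {\it transcritical} if $\lambda'(0)\neq0$. In that case there are nontrivial solutions for values of $\lambda$ on both sides of $\lambda(0)$.

\medskip

We work on the unit sphere $\Sp^n$. Let $f:\Sp^n\to[-1,1]$ be an isoparametric function, normalized as the restriction of a Cartan--M\"unzner polynomial of degree $d$. By the work of H.~F.~M\"unzner \cite{Munzner},
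\begin{equation}\label{CM}
|\nabla f|^2=d^2(1-f^2),\qquad \Delta f=-d(n+d-1)f+\tfrac12cd^2 ,
\end{equation}
where
\begin{equation}\label{Mult}
c=m_2-m_1,\qquad n-1=\tfrac12 d(m_1+m_2),
\end{equation}
and $m_1,m_2\geq1$ are the multiplicities of the principal curvatures of the regular level sets ($m_1=m_2$ if $d$ is odd). A function is {\it $f$-invariant} if it is constant on the level sets of $f$. Replacing $f$ by $-f$ preserves this notion and changes the sign of $c$, so there is no loss in taking $c\leq0$.

On $f$-invariant functions the positive eigenvalues of $-\Delta$ are $di(n+di-1)$, $i\geq1$, and they are simple \cite[Lemma 3.4]{HP}. The $i$-th eigenspace is spanned by a monic polynomial of degree $i$ in $f$, which we call $\varphi_i$ (see Section 3). The branches to be studied are provided by the theorem of M.~G.~Crandall and P.~H.~Rabinowitz \cite[Theorem 1.7]{CR}. Its hypotheses are checked for this problem in \cite[Section 3]{BJP}, and it gives:

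\begin{theorem}[\cite{CR,BJP}]\label{Branches}
Let $q>1$ and $i\geq1$. Near the point $\big(1,\frac{di(n+di-1)}{q-1}\big)$ of $C^{2,\theta}(\Sp^n)\times\re$, $0<\theta<1$, the $f$-invariant solutions of Equation \eqref{Yamabe} consist of the trivial ones and a continuous curve $(u_i(s),\lambda_i(s))$, $|s|<\varepsilon$, with
\[
\lambda_i(0)=\frac{di(n+di-1)}{q-1},\qquad u_i(s)=1+s\varphi_i+o(s)\quad\text{in } C^{2,\theta}(\Sp^n).
\]
\end{theorem}

For $d=1$, H.~Brezis and Y.~Y.~Li \cite{BL} found that $\lambda_1'(0)=0$. J.~Petean treated $i=1$ in general, and $i=2$ when $c=0$ (see the account in \cite[Section 1]{BP}). The complete answer is the following theorem of S.~Bernab\'e Catal\'an and J.~Petean \cite[Theorem 1.2]{BP}. We include in it the sign obtained in \cite[Theorem 3.2]{BP}.

\begin{theorem}\label{Main}
Let $q>1$ and $i\geq1$. If $c=0$ and $i$ is odd, then $\lambda_i'(0)=0$. If $c=0$ and $i$ is even, or if $c<0$, then $\lambda_i'(0)<0$. Hence the bifurcation is transcritical if and only if $c\neq0$ or $i$ is even.
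\end{theorem}

The purpose of this article is to give a simpler proof. A standard computation shows that $\lambda_i'(0)$ is a negative multiple of the weighted integral of the cube of a Jacobi polynomial. The difficulty is to show that this integral is strictly positive whenever it does not vanish by symmetry.

The proof in \cite{BP} follows G.~Gasper's proof \cite{Gasper} that the linearization coefficients of Jacobi polynomials are nonnegative. It starts from a recurrence for these coefficients, which E.~Hylleraas \cite{Hylleraas} derived from a differential equation for the product of two Jacobi polynomials. It then needs the first two and the last two coefficients, Descartes' rule of signs for a quartic polynomial, and an induction from both ends. S.~Kahler \cite{Kahler} simplified Gasper's method and characterized strict positivity, but his proof rests on the same recurrence. Other approaches use the addition formula (T.~Koornwinder \cite{Koornwinder}), a ${}_9F_8$ representation (M.~Rahman \cite{Rahman}), or monotonicity of the explicit three-term recurrence coefficients (R.~Askey \cite{Askey}, R.~Szwarc \cite{Szwarc}). Askey's criterion misses some of the cases needed here, such as the Legendre polynomials, which occur for $n=3$, $d=2$. Szwarc obtains nonnegativity in all of them from a discrete maximum principle and a passage to the generalized Chebyshev polynomials.

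\medskip

We use none of these results. The idea is to let the parameters $(\alpha,\beta)$ of the Jacobi polynomials vary during the induction. Lemma \ref{Identity} turns the integral of a product of three Jacobi polynomials into the integral of the product of their derivatives and a linear factor. The derivatives are Jacobi polynomials of lower degree with parameters $(\alpha+1,\beta+1)$. The linear factor is a nonnegative combination of the first two members of that family. So every term which appears is nonnegative by induction, and no Jacobi polynomial of degree greater than one has to be computed.

The resulting inequality, Theorem \ref{Positive}, is known \cite{Gasper,Kahler,BP}. The shift of parameters under differentiation is classical \cite{Szego}. Integration by parts in cubic integrals of eigenfunctions is also a familiar tool, and Petean used it in the cases mentioned above. What is offered here is the combination of Lemma \ref{Identity} with the induction, for which we know no earlier source.

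Section 2 proves the inequality. Section 3 deduces Theorem \ref{Main} by the usual reduction, as in \cite{BP}.

\begin{remark}
In \cite[Section 4]{BP}, Theorem \ref{Main} is combined with the compactness results of \cite{BJP} to produce degenerate solutions of Equation \eqref{Yamabe}. That application is unchanged and we do not repeat it.
\end{remark}

\section{Jacobi polynomials and their triple integrals}

All integrals in this section are over $[-1,1]$. Given $\alpha,\beta>-1$, put
\[
a=\alpha+\beta+1,\qquad b=\alpha-\beta,\qquad \nu_k=k(k+a),
\]
\[
w=(1-t)^\alpha(1+t)^\beta,\qquad W=(1-t^2)\,w .
\]
Then $W(\pm1)=0$ and $W'=-((a+1)t+b)\,w$. Let $P_k$ and $Q_k$, $k\geq0$, be the monic orthogonal polynomials for the weights $w$ and $W$. These are the monic Jacobi polynomials with parameters $(\alpha,\beta)$ and $(\alpha+1,\beta+1)$. Passing from $w$ to $W$ replaces $(a,b)$ by $(a+2,b)$.

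We first recall, with proofs, the classical facts that we need (see \cite[Chapter IV]{Szego}). The operator
\[
Lh=\frac{(Wh')'}{w}=(1-t^2)h''-((a+1)t+b)h'
\]
is symmetric on polynomials with respect to $w$, and $Lt^k=-\nu_kt^k+\text{lower order terms}$. So $LP_k+\nu_kP_k$ has degree less than $k$ and is orthogonal to all polynomials of degree less than $k$. It therefore vanishes, which is the Jacobi equation
\begin{equation}\label{Jacobi}
(WP_k')'=-\nu_k\,wP_k .
\end{equation}
Integrating by parts we get, for every polynomial $h$,
\begin{equation}\label{Parts}
\nu_k\int P_k\,h\,w=\int P_k'\,h'\,W .
\end{equation}
In particular $P_k'$ is orthogonal, with respect to $W$, to all polynomials of degree less than $k-1$. Also, $\int W'=0$ says that $P_1=t+\frac{b}{a+1}$, and the same formula holds for $Q_1$ with $a+2$ in place of $a$. Hence
\begin{equation}\label{Shift}
P_k'=kQ_{k-1}\quad(k\geq1),\qquad at+b=aQ_1+\frac{3b}{a+3}.
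\end{equation}

The whole proof rests on the next identity.

\begin{lemma}\label{Identity}
For all $k,j\geq0$,
\[
\nu_j(4\nu_k-\nu_j)\int P_k^2\,P_j\,w=4\int(at+b)\,(P_k')^2\,P_j'\,W .
\]
\end{lemma}

\begin{proof}
Write $y=P_k$, $z=P_j$ and
\[
I=\int y^2z\,w,\qquad X=\int y\,y'z'\,W,\qquad Y=\int (y')^2z\,W .
\]
Applying \eqref{Parts} to $P_j$ with $h=y^2$, and to $P_k$ with $h=yz$, we get
\[
\nu_jI=2X,\qquad \nu_kI=X+Y .
\]
Now consider
\[
G=(1-t^2)\,W\,(y')^2z'=\frac{1-t^2}{W^2}\,(Wy')^2\,(Wz').
\]
The derivative of $(1-t^2)/W^2$ is $2(at+b)/W^2$, so \eqref{Jacobi} gives
\[
G'=\big[\,2(at+b)(y')^2z'-2\nu_k\,y\,y'z'-\nu_j\,(y')^2z\,\big]\,W .
\]
Since $G(\pm1)=0$, we conclude that
\[
4\int(at+b)(y')^2z'\,W=4\nu_kX+2\nu_jY=2\nu_k\nu_jI+\nu_j(2\nu_k-\nu_j)I=\nu_j(4\nu_k-\nu_j)I .\qedhere
\]
\end{proof}

\begin{theorem}\label{Positive}
Let $\alpha,\beta>-1$ be such that $a>0$ and $b\geq0$. Then
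\[
I(k,j):=\int P_k^2\,P_j\,w\ \geq\ 0\qquad\text{for all }k,j\geq0 .
\]
The inequality is strict if $j\leq2k$ and either $j$ is even or $b>0$.
\end{theorem}

\begin{proof}
We use induction on $2k+j$, for all admissible $(\alpha,\beta)$ at once. Clearly $I(k,0)>0$, and $I(k,j)=0$ for $j>2k$ by orthogonality. So let $1\leq j\leq2k$. The pair $(\alpha+1,\beta+1)$ is admissible, so the induction hypothesis applies to $J(r,l):=\int Q_r^2\,Q_l\,W$ whenever $2r+l<2k+j$.

Expand the monic polynomial $Q_1Q_{j-1}$ in the orthogonal basis $(Q_l)$. The integral $\int Q_{j-1}\,(Q_1Q_l)\,W$ equals $0$ for $l<j-2$, $J(j-1,0)$ for $l=j-2$, and $J(j-1,1)$ for $l=j-1$. Here $J(j-1,0)>0$, and $J(j-1,1)\geq0$ by induction because $2(j-1)+1<2k+j$. Thus
\[
Q_1Q_{j-1}=Q_j+B\,Q_{j-1}+C\,Q_{j-2},\qquad B\geq0,\quad C>0,
\]
where the term with $C$ is omitted, here and below, if $j=1$. Substituting this and \eqref{Shift} in Lemma~\ref{Identity}, we obtain
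\begin{equation}\label{Step}
\frac{\nu_j(4\nu_k-\nu_j)}{4k^2j}\,I(k,j)=a\,J(k-1,j)+\Big(aB+\frac{3b}{a+3}\Big)J(k-1,j-1)+aC\,J(k-1,j-2).
\end{equation}
The factor on the left is positive, since $0<\nu_j\leq\nu_{2k}=4\nu_k-2ka<4\nu_k$. By induction every term on the right is nonnegative. If $j$ is even, the last term is positive, because $j-2$ is even and at most $2(k-1)$. If $j$ is odd and $b>0$, the middle term is positive, because $j-1$ is even and at most $2(k-1)$.
\end{proof}

\begin{remark}
Although we do not need it, the same argument gives Gasper's inequality $\int P_lP_kP_j\,w\geq0$ for three arbitrary indices, when $a>0$ and $b\geq0$. The proof of Lemma \ref{Identity}, with $G=(1-t^2)WP_l'P_k'P_j'$, yields
\[
\big(2\nu_l\nu_k+2\nu_k\nu_j+2\nu_j\nu_l-\nu_l^2-\nu_k^2-\nu_j^2\big)\int P_lP_kP_j\,w=4\int(at+b)\,P_l'P_k'P_j'\,W .
\]
By orthogonality we may assume that each index is positive and at most the sum of the other two. Since $\sqrt{\nu_r}$ increases and $\sqrt{\nu_r}/r$ strictly decreases with $r$, the numbers $\sqrt{\nu_l},\sqrt{\nu_k},\sqrt{\nu_j}$ are then the sides of a nondegenerate triangle. So the factor on the left is positive by Heron's formula, and the induction on $l+k+j$ runs as before.
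\end{remark}

\section{Local bifurcation diagrams}

It remains to express $\lambda_i'(0)$ through the integrals of Section 2.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\alpha=\frac{m_1-1}{2}\geq0$ and $\beta=\frac{m_2-1}{2}\geq0$. By \eqref{Mult},
\[
a=\frac{n-1}{d}>0,\qquad b=-\frac c2\geq0 .
\]
By \eqref{CM} and the chain rule, $\Delta(h\circ f)=d^2\,(Lh)\circ f$ for every polynomial $h$. So $P_k\circ f$ is an eigenfunction of $-\Delta$ with eigenvalue $d^2\nu_k=dk(n+dk-1)$, that is, $\varphi_k=P_k\circ f$. Moreover, for every polynomial $h$,
\begin{equation}\label{Mean}
\frac{1}{\operatorname{Vol}(\Sp^n)}\int_{\Sp^n}h\circ f=\frac{\int_{-1}^1h\,w}{\int_{-1}^1w}.
\end{equation}
Indeed, both sides are linear in $h$, equal $1$ for $h=P_0$, and vanish for $h=P_k$ with $k\geq1$.

Let $u=u_i(s)$ and $v=u-1$, so that $v=s\varphi_i+o(s)$ uniformly on $\Sp^n$. By Equation \eqref{Yamabe} and Taylor's formula,
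\[
-\Delta v=\lambda_i(s)\,(u^q-u)=(q-1)\,\lambda_i(s)\Big(v+\frac q2v^2\Big)+O(|s|^3).
\]
Multiply by $\varphi_i$ and integrate over the sphere. Since $-\Delta\varphi_i=(q-1)\lambda_i(0)\varphi_i$, we get
\[
\big(\lambda_i(s)-\lambda_i(0)\big)\int_{\Sp^n}v\,\varphi_i=-\frac q2\,\lambda_i(s)\int_{\Sp^n}v^2\varphi_i+O(|s|^3).
\]
Divide by $s^2$ and let $s\to0$. It follows that $\lambda_i'(0)$ exists and, by \eqref{Mean}, that
\[
\lambda_i'(0)=-\frac{q\,\lambda_i(0)}{2}\,\frac{\int_{\Sp^n}\varphi_i^3}{\int_{\Sp^n}\varphi_i^2}
=-\frac{q\,\lambda_i(0)}{2}\,\frac{I(i,i)}{I(i,0)} .
\]
If $c<0$ or $i$ is even, Theorem \ref{Positive} gives $I(i,i)>0$, and so $\lambda_i'(0)<0$. If $c=0$, the weight $w$ is even, and uniqueness of the monic orthogonal polynomials gives $P_i(-t)=(-1)^iP_i(t)$. For odd $i$ the function $P_i^3w$ is then odd, so $I(i,i)=0$ and $\lambda_i'(0)=0$.
\end{proof}

\end{document}
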